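\documentclass[a4paper,10pt]{article}

\usepackage[english]{babel}
\usepackage{amsmath, amssymb, latexsym, theorem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\kreis}{\mathbb{T}^{1}}
\newcommand{\torus}{\mathbb{T}^{2}}
\newcommand{\Thom}{\mathcal{T}_{\mathrm{hom}}}
\newcommand{\Tbv}{\mathcal{T}_{\mathrm{BV}}}
\newcommand{\That}{\widehat{T}}
\newcommand{\proof}{\noindent\textit{Proof:}\ }
\newcommand{\qed}{\hspace*{\fill}$\Box$\par\medskip}
\newcommand{\step}[1]{\par\medskip\noindent\underline{Step #1:}\ }
\newcommand{\topic}[1]{\par\medskip\noindent\textit{#1}\ }

\theoremstyle{break}
\newtheorem{definition}{Definition}[section]
\newtheorem{thm}[definition]{Theorem}
\newtheorem{lem}[definition]{Lemma}
\theorembodyfont{\rmfamily}
\newtheorem{bem}[definition]{Remark}

\numberwithin{equation}{section}

\title{A short proof of the Denjoy theorem for quasiperiodically forced
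  circle diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  J\"ager and Keller proved that a quasiperiodically forced circle
  diffeomorphism whose logarithmic derivative has integrable variation is
  topologically transitive unless it has a regular invariant graph. We give
  a short, self-contained proof, in which the combinatorics of wandering
  sets are replaced by one linear functional on $\Z^3$.
\end{abstract}

\section{Introduction} \label{Intro}

Denjoy's theorem \cite{D} rests on two facts: the iterates of a wandering
interval are arranged like an orbit of a rotation, and at closest returns
the distortion is bounded. For quasiperiodically forced circle maps the
second fact survives in an integrated form. The first is the real
difficulty, because there need not be any rotation to compare with.
J\"ager and Keller \cite[Thm.~4.4]{JK} overcame this and obtained the
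following statement (the terms are explained in Section \ref{Graphs}).
\begin{quote} \textit{
    Every $T\in\Tbv$ which is not topologically transitive has a regular
    $p,q$-invariant graph, and its fibrewise rotation number is
    $\rho_T=\frac{k}{q}\omega+\frac{l}{pq} \bmod 1$ for some $k,l\in\Z$.}
\end{quote}
Their proof studies the cyclic order of the iterates of a wandering box and
uses the distortion estimate to construct an infinite invariant curve. It
then uses the estimate a second time, along this curve, to obtain an
invariant tube on a finite cover. A further argument deals with systems
that have no wandering sets. The only simplification we know of is due to
J\"ager and Stark \cite{JS}. They showed that unbounded deviations from the
average rotation imply transitivity, and that bounded deviations imply the
existence of an invariant strip or of a semi-conjugacy to an irrational
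translation. As they point out in connection with \cite[Thm.~3.4]{JS}, this
classification can be used to shorten the combinatorial part of \cite{JK}.

The proof given here needs neither those combinatorics nor the
classification. A lift of $T$ and the integer translations generate an
action of $\Z^3$ on the plane. In Section \ref{Order} we show that, if $T$
is not transitive, the images of a suitable box are stacked in the order
given by a linear functional $\sigma$ (Lemma \ref{lem:order}). This is the
new step, and it makes no difference to it whether the box is wandering. If
the kernel of $\sigma$ in $\Z^3$ has rank two, the boxes on the level
$\sigma=0$ span an invariant tube (Lemma \ref{lem:tube}). In Section
\ref{Denjoy} a single distortion estimate rules out smaller kernels, and the
result follows (Theorem \ref{thm:denjoy}). No result of \cite{JK} or
\cite{JS} is used.

Several ideas are borrowed. The estimate in Step 3 of Lemma
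\ref{lem:denjoy} is the integrated form of Denjoy's estimate from
\cite[Lemmas 4.1 and 4.3]{JK}, and tubes are obtained by filling in fibres
in \cite{JK} as well. Using one invariant open set as an obstacle for the
images of another is in the spirit of the transitivity theorem of
\cite{JS}. Ordering integer translates by a linear functional is familiar
from the work of Moser and Bangert on graphs without self-intersections
\cite{M,B}. We do not address the question, raised in \cite{JK}, whether
transitivity can be improved to minimality; see \cite{BCJL} for
counterexamples of lower regularity.

\section{Invariant graphs and open tubes} \label{Graphs}

Let $\kreis=\R/\Z$ and fix an irrational number $\omega$. The class $\Thom$
consists of the homeomorphisms
\[
   T:\torus\to\torus\ ,\quad (\theta,x)\mapsto(\theta+\omega,T_\theta(x))
\]
which are homotopic to the identity; the fibre maps $T_\theta$ then preserve
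orientation. We write $T^n_\theta$ for the fibre maps of $T^n$, and
$A_\theta=\{x\mid(\theta,x)\in A\}$ for the fibres of a set $A$. The map $T$
belongs to $\Tbv$ if almost every $T_\theta$ is differentiable with positive
derivative and
\[
   V(T)\ :=\ \int_{\kreis}V_\theta\,d\theta\ <\ \infty\ ,
\]
where $V_\theta$ is the total variation of $\log DT_\theta$ on the circle.
In this case, for almost every $\theta$ all the maps $T^n_\theta$
$(n\in\Z)$ are differentiable and bi-Lipschitz.

\topic{Lifts.} Let $\pi:\R^2\to\torus$ be the projection and $\lambda$ the
Lebesgue measure on $\R^2$. We fix a lift
$\That(\theta,x)=(\theta+\omega,\That_\theta(x))$ of $T$ to $\R^2$. By Herman
\cite{H}, the limit $\rho=\lim_{n\to\infty}\frac1n(\That^n_\theta(x)-x)$
exists and is independent of $(\theta,x)$. The fibrewise rotation number is
$\rho_T=\rho\bmod1$. A \textit{$q$-curve} is the projection of the graph of
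a continuous function $\gamma:\R\to\R$ such that
$\gamma(\theta+q)=\gamma(\theta)+k$ for some $k\in\Z$ and
$\gamma(\theta+j)-\gamma(\theta)\notin\Z$ for $0<j<q$ and all $\theta$.

\topic{Tubes and graphs.} The following notions are those of
\cite[Defs.\ 2.1, 3.7 and 3.10]{JK}. As in \cite{JS}, we make the presence of
a $q$-curve part of the definition of a tube.

\begin{definition}[Open tubes, regular invariant graphs] \label{def:tube}
  (a) Suppose $U^1\subseteq\torus$ is open and connected, consists of $q$
  disjoint nonempty open intervals on every fibre, and contains a $q$-curve
  passing through each of these intervals. If $T^pU^1=U^1$ and the sets
  $U^i=T^{i-1}U^1$ $(1\le i\le p)$ are pairwise disjoint, their union is a
  $p,q$-invariant open tube.

  \noindent (b) A $p,q$-invariant graph is a union of $p$ disjoint
  measurable $q$-valued graphs which are permuted cyclically by $T$, and
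  none of which has (modulo null sets of fibres) a proper measurable
  subgraph that is invariant under an iterate of $T$. It is regular if it
  consists of the upper endpoints, or of the lower endpoints, of the
  intervals of a $p,q$-invariant open tube.
\end{definition}

\topic{Transitivity.} We call $T$ topologically transitive if for any
nonempty open sets $A,B$ there is an $n\ge1$ with $T^nA\cap B\ne\emptyset$.
The following fact is standard.

\begin{lem} \label{lem:twosets}
  If $T\in\Thom$ is not topologically transitive, then there are two
  disjoint nonempty open sets which are invariant under $T$ and $T^{-1}$.
\end{lem}
\proof
Let $T^nA\cap B=\emptyset$ for all $n\ge1$. If this holds for all $n\in\Z$,
take the full orbits of $A$ and $B$. Otherwise $O=T^{-k}A\cap B$ is nonempty
for some $k\ge0$, and $T^nO\cap O=\emptyset$ for $n>k$. As $T$ has no
periodic points, we can shrink $O$ until this holds for all $n\ge1$. Now take
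the full orbits of two disjoint nonempty open subsets of $O$.
\qed

\section{Ordered boxes and regular invariant graphs} \label{Order}

This section is purely topological. We use the following notation.
\begin{itemize}
\item Since $T$ is homotopic to the identity, $\That$ commutes with the
  integer translations. Hence $G=\Z^3$ acts on $\R^2$ by
  \[
     gz\ :=\ \That^n(z)+(a,b)\qquad\textrm{for } g=(n,a,b)\ .
  \]
  We put $n(g)=n$, $\tau(g)=n\omega+a$ and $e=(0,0,1)$. The map $g$ sends
  the vertical line over $\theta$ increasingly onto the vertical line over
  $\theta+\tau(g)$. The homomorphism $\tau$ has dense image and kernel
  $\Z e$.
\item For $A,B\subseteq\R^2$ we write $A\prec B$ if $x<y$ whenever
  $(\theta,x)\in A$ and $(\theta,y)\in B$. This is vacuously true if no
  vertical line meets both sets. The relation $\prec$ is preserved by $G$.
\item A \textit{box} is a product $W=I\times K\subseteq\R^2$ of two nonempty
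  bounded open intervals.
\end{itemize}

\begin{definition}[Ordered boxes]
  Let $\sigma:\R^3\to\R$ be linear with $\sigma(e)=1$. A box $W$ is ordered
  by $\sigma$ if for all $g,h\in G$
  \begin{equation} \label{eq:ordered}
     \sigma(g)<\sigma(h)\quad\Longrightarrow\quad gW\prec hW\ .
  \end{equation}
  In this situation we write $H=\{g\in G\mid\sigma(g)=0\}$.
\end{definition}

To find $\sigma$ we need two basic facts on convex cones
\cite[\S11 and \S17]{R}. A nonnegative linear combination of vectors is also
a nonnegative combination of linearly independent ones among them
(Carath\'eodory). And for every convex cone in $\R^3$ other than $\R^3$
itself, there is a nonzero linear functional which is nonnegative on it.

\begin{lem} \label{lem:order}
  If $T\in\Thom$ is not topologically transitive, then it has an ordered
  box.
\end{lem}
\proof
Lifting the sets of Lemma \ref{lem:twosets} gives disjoint nonempty open
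$G$-invariant sets $O,O'\subseteq\R^2$. Both meet every vertical line,
because $\tau(G)$ is dense. We can therefore choose $y\in\R$, $\delta>0$ and
an open interval $K\subseteq(y,y+1)$ such that
\[
   W:=(-\delta,\delta)\times K\ \subseteq\ O
   \qquad\textrm{and}\qquad
   L:=(-3\delta,3\delta)\times\{y\}\ \subseteq\ O'\ .
\]
Let $P=\{g\in G\mid gW\not\prec W\}$. Thus $g\in P$ means that some point of
$gW$ lies on or vertically above a point of $W$. In particular
$|\tau(g)|<2\delta$ for $g\in P$.

\step{1} \textit{No sum of elements of $P$ equals $-me$ with $m\ge1$.}\\
Suppose that $g_1+\ldots+g_r=-me$ with $g_j\in P$. We can arrange the terms
so that all partial sums $s_j=g_1+\ldots+g_j$ satisfy $|\tau(s_j)|<2\delta$.
Indeed, the $\tau$-values of the terms not used in $s_j$ add up to
$-\tau(s_j)$, so one of these terms satisfies $\tau(g)\tau(s_j)\le0$, and we
take it next.

Each set $s_jW$ is then connected, lies over $(-3\delta,3\delta)$ and misses
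$L$. So it lies entirely above or entirely below $L$. The set $s_0W=W$ lies
above $L$. If $s_jW$ does, then so does $s_{j+1}W$, since
$s_{j+1}W\not\prec s_jW$. But $s_rW=W-(0,m)$ lies below $L$, a contradiction.

\step{2} \textit{Separation.}\\
The convex cone generated by $P$ does not contain $-e$. Otherwise $-e$ would
be a nonnegative combination of linearly independent elements of $P$. As all
these vectors are integral, the coefficients would be rational, and clearing
denominators would contradict Step 1. Hence there is a linear functional
$\sigma\ne0$ with $\sigma\ge0$ on $P$.

The elements $g$ with $|\tau(g)|<2\delta$ generate $G$, since $\tau(G)$ is
dense. So one of them has $\sigma(g)\ne0$. For large $m$ both $me+g$ and
$me-g$ belong to $P$, which gives $m\sigma(e)\ge|\sigma(g)|>0$. We may
therefore normalise $\sigma(e)=1$. Finally, if $\sigma(g)<\sigma(h)$ then
$g-h\notin P$. This says that $(g-h)W\prec W$, and so $gW\prec hW$.
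\qed

When the level $\sigma=0$ is large enough, the tube and the numbers
$p,q,k,l$ can simply be read off.

\begin{lem} \label{lem:tube}
  Let $T\in\Thom$, let $W$ be a box ordered by $\sigma$, and suppose that
  $\tau(H)$ is dense in $\R$. Then $T$ has a regular $p,q$-invariant graph,
  and $\rho=\frac kq\omega+\frac l{pq}$ with $k,l\in\Z$.
\end{lem}
\proof
As $H$ is not cyclic, $\sigma(G)\cong G/H$ has rank one. It contains $1$, so
the coefficients of $\sigma$ are rational, and we can write
\[
   \sigma(n,a,b)\ =\ \frac{l}{pq}\,n-\frac kq\,a+b
   \qquad\textrm{with } p,q\ge1,\quad\gcd(k,q)=\gcd(l,p)=1\ .
\]
On the integer translations $(0,a,b)$, the values of $\sigma$ are exactly the
multiples of $\frac1q$. In particular $H$ contains, besides $(0,q,k)$, an
element $h_0=(p,a_0,b_0)$.

\topic{The tube.} Let $C$ be the set whose fibres are the convex hulls of the
fibres of $\bigcup_{h\in H}hW$. It is open, and as $\tau(H)$ is dense, every
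$C_\theta$ is a nonempty interval. Hence $C$ is connected. Taking fibrewise
convex hulls commutes with $G$ and preserves $\prec$, so
(\ref{eq:ordered}) gives
\begin{equation} \label{eq:levels}
   gC=hC\ \textrm{ if }\sigma(g)=\sigma(h)\ ,\qquad
   gC\prec hC\ \textrm{ if }\sigma(g)<\sigma(h)\ .
\end{equation}
In particular $C\prec eC$, so each $C_\theta$ has length at most $1$. Put
$U^i=T^{i-1}\pi(C)$. Then $\pi^{-1}(U^i)$ is the union of the sets $gC$ with
$\sigma(g)\in\frac{(i-1)l}{pq}+\frac1q\Z$. These cosets are distinct for
$i=1,\ldots,p$, they repeat with period $p$, and each has $q$ elements modulo
$1$. By (\ref{eq:levels}), the sets $U^1,\ldots,U^p$ are disjoint,
$T^pU^1=U^1$, and $U^1$ consists of $q$ disjoint open intervals on every
fibre.

The set $C$ is open, has convex fibres and is invariant under translation by
$(q,k)$. Gluing short segments of slope $\frac kq$ in $C$ by a partition of
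unity on $\R/q\Z$, we get a continuous function $\gamma$ with graph in $C$ and
$\gamma(\theta+q)=\gamma(\theta)+k$. By (\ref{eq:levels}) it defines a
$q$-curve. So $U^1\cup\ldots\cup U^p$ is a $p,q$-invariant open tube.

\topic{The graph.} The function $u(\theta)=\sup C_\theta$ is lower
semi-continuous, hence measurable, and its graph is $H$-invariant. The map
$\theta\mapsto\pi(\theta,u(\theta))$ is a bijection from $\R/q\Z$ onto the set
$\Phi^1$ of upper endpoints of $U^1$. In this parameter $T^p$ acts on
$\Phi^1$ as the rotation by $\tau(h_0)=p\omega+a_0$, all of whose powers are
ergodic. So $\Phi^1$ has no proper periodic subgraph, and the upper endpoints
of the tube form a regular $p,q$-invariant graph.

\topic{The rotation number.} The set $C$ is within bounded distance of the
graph of $\gamma$, hence of the line $x=\frac kq\theta$. Following the
$h_0$-orbit of a point of $C$ gives $p\rho+b_0=\frac kq(p\omega+a_0)$.
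Together with $\sigma(h_0)=0$, this is the formula for $\rho$.
\qed

\section{The Denjoy argument} \label{Denjoy}

It remains to see that the hypothesis of Lemma \ref{lem:tube} is automatic in
$\Tbv$. Since the order of the boxes is known, a closest return is just an
element at which $|\sigma|$ is minimal, and the disjointness needed for the
distortion estimate comes down to comparing four real numbers.

\begin{lem} \label{lem:denjoy}
  If $T\in\Tbv$ and the box $W=I\times K$ is ordered by $\sigma$, then
  $\tau(H)$ is dense in $\R$.
\end{lem}
\proof
Suppose not. Then $\tau(H)$ is discrete, and $\tau$ is injective on $H$
because $\sigma(e)=1$. Shrinking $I$ preserves (\ref{eq:ordered}), so we may
assume that
\begin{equation} \label{eq:strict}
   g\ne0\ \textrm{ and }\ |\tau(g)|<|I|
   \quad\Longrightarrow\quad\sigma(g)\ne0\ .
\end{equation}
By (\ref{eq:ordered}) and (\ref{eq:strict}) the sets $gW$ $(g\in G)$ are
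pairwise disjoint. Thus the sets $\That^nW$ project injectively onto disjoint
subsets of $\torus$, and
\begin{equation} \label{eq:area}
   \sum_{n\in\Z}\lambda(\That^nW)\ \le\ 1\ .
\end{equation}
Let $J$ be the open middle third of $I$ and
$S=\{g\in G\setminus\{0\}\mid|\tau(g)|<|J|\}$. Note that $e\in S$, $S=-S$ and
$J+\tau(g)\subseteq I$ for $g\in S$.

\step{1} \textit{There are $g\in S$ with arbitrarily large $n(g)>0$ such
  that}
\begin{equation} \label{eq:closest}
   |\sigma(h)|\ \ge\ |\sigma(g)|\qquad
   \textit{for all } h\in S\textit{ with }|n(h)|\le n(g)\ .
\end{equation}
The homomorphism $(\tau,\sigma):\Z^3\to\R^2$ is injective, so its image is
not discrete, and therefore $\inf_S|\sigma|=0$. For given $M\in\N$, only
finitely many $h\in S$ satisfy $|n(h)|\le M$ and $|\sigma(h)|\le1$. Let $g_M$
minimise $|\sigma|$ among them, with the sign chosen so that $n(g_M)\ge0$.
Then $g_M$ satisfies (\ref{eq:closest}). The numbers $\sigma(g_M)$ are nonzero
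and tend to $0$, so $n(g_M)\to\infty$.

\step{2} \textit{Disjointness.}\\
Fix such a $g$, put $n=n(g)$, and fix $x\in K$. For $h\in G$, let
$\gamma_h:I+\tau(h)\to\R$ be the function whose graph is $h(I\times\{x\})$.
By (\ref{eq:ordered}) and (\ref{eq:strict}), the difference
$\gamma_h-\gamma_{h'}$ has the same sign as $\sigma(h)-\sigma(h')$ wherever it
is defined. Let $Q$ be the region over $J$ strictly between $\gamma_0\equiv x$
and $\gamma_{-g}$. Then $hQ$ is the region over $J+\tau(h)$ strictly between
$\gamma_h$ and $\gamma_{h-g}$. We claim that
\[
   hQ\cap Q=\emptyset\qquad\textrm{if } h\ne0\textrm{ and }|n(h)|\le n\ .
\]
Indeed, if both sets meet the line over $\theta$, then $h\in S$, and the
values at $\theta$ of
\[
   \gamma_0,\ \gamma_{-g},\ \gamma_h,\ \gamma_{h-g}
   \qquad\textrm{are ordered like}\qquad
   0,\ -\sigma(g),\ \sigma(h),\ \sigma(h)-\sigma(g)\ .
\]
By (\ref{eq:closest}), the open interval between the first two of these
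numbers is disjoint from the one between the last two. This proves the claim.
It follows that $Q,\That Q,\ldots,\That^{n-1}Q$ project injectively onto
disjoint subsets of $\torus$.

\step{3} \textit{Distortion.}\\
For almost every $\theta\in J$ we can define
\[
   \Delta(\theta)\ :=\ \log D\That^n_\theta(x)
      -\log D\That^n_\theta(\gamma_{-g}(\theta))\ .
\]
By the chain rule, $|\Delta(\theta)|\le\sum_{i=0}^{n-1}\Delta_i(\theta)$,
where $\Delta_i(\theta)$ is the absolute value of the increment of
$\log D\That_{\theta+i\omega}$ across the interval
$(\That^iQ)_{\theta+i\omega}$. By Step 2, those of these intervals that
project to a given fibre $\{\eta\}\times\kreis$ become disjoint arcs there.
Hence
\[
   \int_J|\Delta(\theta)|\,d\theta\ \le\
   \int_{\kreis}\ \sum_{\substack{0\le i<n,\ \theta\in J\\
        \theta+i\omega=\eta\bmod1}}\Delta_i(\theta)\ d\eta
   \ \le\ \int_{\kreis}V_\eta\,d\eta\ =\ V(T)\ .
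\]
Since $g$ maps $(\theta,\gamma_{-g}(\theta))$ to $(\theta+\tau(g),x)$, we have
$\exp\Delta(\theta)=D\That^n_\theta(x)\cdot D\That^{-n}_{\theta+\tau(g)}(x)$.
The inequality of arithmetic and geometric means and Jensen's inequality now
give
\begin{align*}
   \int_I\Big(D\That^n_\theta(x)+D\That^{-n}_\theta(x)\Big)\,d\theta
   \ &\ge\ \int_J\Big(D\That^n_\theta(x)
          +D\That^{-n}_{\theta+\tau(g)}(x)\Big)\,d\theta\\
   &\ge\ 2\int_J\exp\Big(\frac{\Delta(\theta)}{2}\Big)\,d\theta
   \ \ge\ 2|J|\exp\Big(-\frac{V(T)}{2|J|}\Big)\ .
\end{align*}
Integrating over $x\in K$, we obtain
\[
   \lambda(\That^nW)+\lambda(\That^{-n}W)\ \ge\
   2|J||K|\exp\Big(-\frac{V(T)}{2|J|}\Big)\ .
\]
By Step 1 this holds for infinitely many $n$, which contradicts
(\ref{eq:area}).
\qed

\begin{thm}[J\"ager--Keller] \label{thm:denjoy}
  Every $T\in\Tbv$ which is not topologically transitive has a regular
  $p,q$-invariant graph, and $\rho_T=\frac kq\omega+\frac l{pq}\bmod1$ for
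  some $k,l\in\Z$.
\end{thm}
\proof
Lemma \ref{lem:order} provides an ordered box. By Lemma \ref{lem:denjoy} the
group $\tau(H)$ is dense, so Lemma \ref{lem:tube} applies.
\qed

We end with two examples outside $\Tbv$ which show what Lemma
\ref{lem:denjoy} excludes.

\begin{bem}
  Let $f$ be a Denjoy counterexample with a lift of rotation number $s$. If
  $T_\theta=f$ for all $\theta$, then a box $I\times K$, with $K$ a lifted gap
  of the minimal set of $f$, is ordered by $\sigma(n,a,b)=ns+b$, and
  $H=\Z(0,1,0)$. If instead $T$ is the time-$\omega$ map of a suspension flow
  of $f$ with unit speed in $\theta$, then a box inside a lifted wandering
  band is ordered by $\sigma(n,a,b)=b-sa$, and $H=\Z(1,0,0)$. These two kinds
  of behaviour are the reason for the two distortion arguments in \cite{JK}.
  Here they differ only in the position of $H$ inside $\Z^3$, which plays no
  role in the proof.
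\end{bem}

\end{document}
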